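\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Synchronization time of tree parity machines]{The synchronization time of tree parity machines: a transition between three and four hidden units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In neural key exchange, two tree parity machines with $K$ hidden units, $N$ weights per unit and synaptic depth $L$ learn from each other until their weights coincide. Ruttor, Kinzel and Kanter predicted that this takes order $L^2\log N$ steps if $K\le3$, and exponentially many steps if $K\ge4$. We prove this dichotomy for the finite system and for all three standard learning rules. For $K\in\{2,3\}$ and $N\ge L^3$, the synchronization time is of order $L^2\log N$ with high probability. For $K\ge4$ it lies between $e^{cL^2}$ and $e^{CL^2}\log N$. The upper bounds rest on a weighted squared distance whose drift can be computed exactly. As an application, we show that a machine which follows a teacher without feedback needs at least $e^{cL^2}$ steps for every $K\ge2$.
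\end{abstract}

\maketitle

\section{Background, main results and an application}

\subsection{Background}
Kanter, Kinzel and Kanter \cite{KKK} observed that two small neural networks, fed the same random inputs and trained on each other's output bits, can synchronize their weights. They proposed to use the common weights as a key. Klimov, Mityagin and Shamir \cite{KMS} explained the mechanism behind the convergence and gave several attacks. The subsequent literature is surveyed in \cite{Ru}.

The first question about such a protocol is how long it runs. Equations of motion for $N=\infty$ were derived in \cite{RKKK}, and simulations with three hidden units showed a running time proportional to $L^2$ \cite{MPKK}. Ruttor, Reents and Kinzel \cite{RRK} obtained the order $L^2\log N$ for a simplified model, consisting of independent pairs of reflected random walks that always move together. The true dynamics also has repulsive steps, in which only one partner moves.

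Ruttor, Kinzel and Kanter \cite{RKK} studied the competition between the two kinds of step by simulation and by an effective random walk for the overlap. They predicted that the order $L^2\log N$ survives for $K\le3$, while for $K\ge4$ the time grows like $e^{c_1L+c_2L^2}$. To our knowledge neither statement has been proved, and no bound polynomial in $L$ has been proved for any $K\ge2$.

There are two difficulties. First, the overlap is not a Markov chain: two weights approach each other only at the boundary of their range, so the contraction depends on where the discrepancies sit. Second, near synchrony attraction and repulsion are of the same order, so the outcome is decided by a constant.

We therefore multiply the squared distance by a weight that depends on the position. Monmarch\'e \cite{Mo} used this device for synchronous couplings of diffusions that do not contract everywhere, and it was carried over to discrete time in \cite{LMM,BH}. Here the weight is obtained by solving a Poisson equation exactly, which preserves the decisive constant.

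\subsection{The synchronization time}
Fix integers $K\ge2$, $L\ge1$ and $N\ge2$. Let $\I=\{-L,\dots,L\}$, and let $\Pi$ be the nearest-point projection onto $\I$, applied coordinatewise to vectors. Machines $A$ and $B$ have weight vectors $a_1,\dots,a_K$ and $b_1,\dots,b_K$ in $\I^N$. Initially all weights are independent and uniform on $\I$.

At each step, fresh independent inputs $x_1,\dots,x_K$, uniform on $\{-1,1\}^N$, are shown to both machines. With $\sgn(0)=-1$, they compute
\[
\sigma_k^A=\sgn(a_k\cdot x_k),\qquad \sigma_k^B=\sgn(b_k\cdot x_k),\qquad
\tau^A=\prod_k\sigma_k^A,\qquad \tau^B=\prod_k\sigma_k^B .
\]
If $\tau^A\ne\tau^B$, nothing happens. If $\tau^A=\tau^B=:\tau$, then
\begin{equation}\label{rule}
a_k\leftarrow\Pi(a_k+\zeta x_k)\ \text{ if }\sigma_k^A=\tau,\qquad
b_k\leftarrow\Pi(b_k+\zeta x_k)\ \text{ if }\sigma_k^B=\tau .
\end{equation}
Here $\zeta=1$ for the random walk rule, $\zeta=\tau$ for the Hebbian rule, and $\zeta=-\tau$ for the anti-Hebbian rule. We call this dynamics \emph{mutual learning}. All results hold for each of the three rules.

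Let $\theta_k(t)$ be the angle between $a_k(t)$ and $b_k(t)$, taken to be $0$ if one of them vanishes. The synchronization time is
\[
T=\inf\{t\ge0: a_k(t)=b_k(t)\text{ for all }k\}.
\]
After time $T$ the machines agree forever.

\begin{theorem}\label{fast}
Let $K\in\{2,3\}$. There are constants $c,C>0$ such that, for all $L\ge1$ and $N\ge2$,
\[
\P\big(T>CL^2\log N\big)\le \frac{CL^2\log N}{N},\qquad
\P\Big(T\le cL^2\log\frac N{L^2}\Big)\le C\Big(\frac{L^2}N\Big)^{1/4}.
\]
\end{theorem}

\begin{theorem}\label{slow}
Let $K\ge4$. There are constants $c,C>0$, depending only on $K$, such that for all $L\ge1$ and $N\ge CL^2$,
\begin{equation}\label{apart}
\P\big(\theta_k(t)\ge c\text{ for all $k$ and all }t\le e^{cL^2}\big)\ge1-Ce^{-cL^2}.
\end{equation}
In particular, $\P(T\le e^{cL^2})\le Ce^{-cL^2}$. Moreover,
\[
\P\big(T>e^{CL^2}\log N\big)\le \frac{CL^2\log N}{N}.
\]
\end{theorem}

\begin{remark}
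The predictions in \cite{RKK} are phrased for the average of $T$, but they have to be read in probability. Indeed, suppose that $b_1=-a_1$, that the coordinates of $a_1$ have an odd sum, and that $b_k=a_k$ for $k\ge2$. Then $\tau^A=-\tau^B$ for every input, so nothing ever moves. Hence $\E T=\infty$ for every finite system.
\end{remark}

\begin{remark}
The location of the transition has a short heuristic explanation, which is not used in the proofs. Suppose that each pair of units disagrees with the same small probability $\ve$. Then repulsive steps of a given unit are $(K-1)\ve^2$ times as frequent as attractive ones. Put $Q=L(L+1)/3$. By Lemma \ref{exact} below, an attractive step lowers the weighted distance by about $\pi^2\ve^2Q$, and a repulsive step raises it by about $4Q$. So attraction wins when $4(K-1)<\pi^2$, that is, when $K<3.467\ldots$
\end{remark}

\subsection{Application: learning without feedback}
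In \emph{one-sided learning}, the update \eqref{rule} is carried out at every step with $\tau=\tau^A$. Thus $A$ ignores $B$, and $B$ follows the output of $A$. This is the simple attack of \cite{KKK,RKK}, applied to partners that are already synchronized.

\begin{theorem}\label{onesided}
For one-sided learning and every $K\ge2$, there are constants $c,C>0$ such that \eqref{apart} holds for all $L\ge1$ and $N\ge CL^2$.
\end{theorem}

For $K\in\{2,3\}$, feedback therefore turns an exponential learning time into a polynomial one. This is not a security statement. It covers neither an attacker who listens before time $T$ nor the stronger attacks of \cite{KMS}.

The table compares our results with earlier work. Its last three rows hold with probability tending to one as $L\to\infty$ with $N\ge L^3$.

\begin{center}\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
Source & Model & Time & Method\\
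\midrule
\cite{MPKK} & mutual, $K=3$ & $L^2$ & simulation\\
\cite{RRK} & no repulsive steps & $L^2\log N$ & calculation\\
\cite{RKK} & mutual, $K\le3$ & $L^2\log N$ & simulation, effective model\\
\cite{RKK} & mutual, $K\ge4$; one-sided & $e^{c_1L+c_2L^2}$ & simulation, effective model\\
\midrule
Theorem \ref{fast} & mutual, $K=2,3$ & $\Theta(L^2\log N)$ & proof\\
Theorem \ref{slow} & mutual, $K\ge4$ & $e^{cL^2}$ to $e^{CL^2}\log N$ & proof\\
Theorem \ref{onesided} & one-sided, $K\ge2$ & at least $e^{cL^2}$ & proof\\
\bottomrule
\end{tabular}
\end{center}

Section \ref{s2} computes the drift of empirical averages on a set of regular states, and shows that the chain stays in this set for a long time. Section \ref{s3} constructs the weighted distance and proves Theorem \ref{fast}. Section \ref{s4} gives a criterion for slow synchronization, from which Theorems \ref{slow} and \ref{onesided} follow.

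\section{One-step estimates and persistence of regular states}\label{s2}

Throughout,
\[
\ell=L+\tfrac12,\qquad Q=\tfrac13L(L+1),\qquad \delta=L/\sqrt N .
\]
Constants $c,C>0$ may change from line to line and never depend on $L$, $N$ or time. We always assume that $\delta$ is smaller than a suitable constant. Otherwise the theorems are trivial or vacuous once $C$ is enlarged.

In statements about one step, $\P$ and $\E$ are conditional on the current state, $X^+$ is the value of $X$ after the step, and $\Delta X=X^+-X$. For $f:\I^2\to\R$, put
\[
\av f_k=\frac1N\sum_{j=1}^Nf(a_{kj},b_{kj}),\qquad
D_k=\ell^{-2}\av{(a-b)^2}_k,\qquad D=\sum_kD_k,\qquad \ve_k=\frac{\theta_k}\pi .
\]

Let $0<\eta\le1/100$. A state is \emph{regular} (with tolerance $\eta$) if, for every $k$,
\begin{itemize}
\item $\ve_k\le2/3$;
\item for every $1$-Lipschitz function $h$, both $\av{h(a/\ell)}_k$ and $\av{h(b/\ell)}_k$ are within $\eta$ of $\frac1{2L+1}\sum_{i\in\I}h(i/\ell)$.
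\end{itemize}
The second condition gives
\begin{equation}\label{norm}
|\av{a^2}_k-Q|\le2\eta\ell^2,\qquad \av{a^2}_k\ge\ell^2/4,
\end{equation}
and likewise for $b$. We shall often use the identity
\begin{equation}\label{cos}
N\ell^2D_k=(|a_k|-|b_k|)^2+2|a_k||b_k|(1-\cos\theta_k).
\end{equation}
In a regular state it gives $\ve_k\le C\sqrt{D_k}$.

Let $x$ be uniform on $\{-1,1\}^N$, and let $u$ be a unit vector with $\|u\|_\infty\le\beta$. By the Berry--Esseen theorem, every interval $J$ satisfies
\begin{equation}\label{BE}
\P(u\cdot x\in J)\le C(|J|+\beta).
\end{equation}
We need a two-dimensional version that is uniform over nearly parallel vectors. Its proof uses Esseen's smoothing method.

\begin{lemma}\label{gauss}
Let $u,v$ be unit vectors at angle $\theta$, with $\|u\|_\infty,\|v\|_\infty\le\beta$. Then
\[
\big|\E[\sgn(u\cdot x)\sgn(v\cdot x)]-(1-2\theta/\pi)\big|\le C\beta .
\]
\end{lemma}

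\begin{proof}
We may assume $\beta\le1/16$. Put $R=1/(8\beta)$. Let $\varkappa$ be the probability density proportional to $y^{-4}\sin^4(y/4)$. Its Fourier transform is supported in $[-1,1]$, so
\[
\psi(y):=\int\sgn(y-z/R)\varkappa(z)\,dz=\frac2\pi\int_0^R\hat\varkappa(s/R)\frac{\sin(sy)}s\,ds .
\]
We have $|\psi|\le1$ and $|\psi(y)-\sgn(y)|\le C(1+R|y|)^{-3}$. By \eqref{BE}, replacing $\sgn$ by $\psi$ changes the expectation by $O(\beta)$. The same is true for a standard Gaussian vector, for which the expectation with $\sgn$ equals $1-2\theta/\pi$. It therefore suffices to prove $\iint_{[0,R]^2}|\Gamma|\le C\beta$, where
\[
\Gamma(s,t)=\frac{\chi(s,-t)-\chi(s,t)}{st},\qquad
\chi(s,t)=\prod_j\cos z_j-e^{-\frac12\sum_jz_j^2},\qquad z=su+tv .
\]
Since $\chi$ is even, $\Gamma$ is entire.

Take complex $s,t$ within distance $2$ of $[-R,R]$. Then $\|z\|_\infty\le\beta(|s|+|t|)\le1/2$, so $|\log\cos z_j+z_j^2/2|\le|z_j|^4$. As $|\operatorname{Im}z|\le4$, it follows that
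\[
|\chi(s,t)|\le C\|z\|_\infty^2|z|^2e^{-|\operatorname{Re}z|^2/4}
\le C\beta^2(|s|+|t|)^2e^{-(|\operatorname{Re}s|-|\operatorname{Re}t|)^2/5}.
\]
Now let $(s,t)\in[0,R]^2$. Apply the maximum principle on a polydisc centred there, with radius $2$ in a coordinate that is at most $1$ and radius $1/2$ otherwise. This gives
\[
|\Gamma(s,t)|\le C\beta^2\frac{(2+s+t)^2}{(1+s)(1+t)}e^{-(s-t)^2/6}\le C\beta^2e^{-(s-t)^2/7}.
\]
The integral is thus at most $C\beta^2R\le C\beta$.
\end{proof}

Unit $k$ makes a \emph{joint move} if both machines update it, and a \emph{single move} if exactly one does. These are the attractive and repulsive steps of \cite{RKK}. The corresponding operators are
\begin{align*}
\cA f(a,b)&=\frac12\sum_\pm f(\Pi(a\pm1),\Pi(b\pm1))-f(a,b),\\
\cR f(a,b)&=\frac12\sum_\pm\big[f(\Pi(a\pm1),b)+f(a,\Pi(b\pm1))\big]-2f(a,b).
\end{align*}
Let $\nabla_0f(a,b)$ be the largest absolute change of $f$ over the two transitions in $\cA$. Define $\nabla_1f(a,b)$ in the same way with the four transitions in $\cR$. For mutual learning, set
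\[
\bar\ve_k=\frac12\Big(1-\prod_{l\ne k}(1-2\ve_l)\Big),\qquad
p_k=\frac12(1-\ve_k)(1-\bar\ve_k),\qquad q_k=\frac12\ve_k\bar\ve_k .
\]
For one-sided learning, set $p_k=(1-\ve_k)/2$ and $q_k=\ve_k/2$. In both cases $p_k+q_k$ does not depend on $k$, and in a regular state
\begin{equation}\label{pq}
p_k\ge1/18,\qquad 1/6\le p_k+q_k\le1/2 .
\end{equation}

\begin{lemma}\label{step}
In a regular state the following hold, with constants depending only on $K$.
\begin{enumerate}
\item[(i)] Unit $k$ makes a joint move with probability at least $1/20$, and
\[
\E\Delta\av f_k=p_k\av{\cA f}_k+q_k\av{\cR f}_k+O\big(N^{-1/2}\av{\nabla_0f+\varpi\nabla_1f}_k\big).
\]
Here $\varpi=\sqrt D+N^{-1/2}$ for mutual learning and $\varpi=1$ for one-sided learning.
\item[(ii)] For mutual learning, let $\cB$ be the event that some unit makes a single move. Then $\P(\cB)\le C(D+1/N)$, and with $p_*=\frac12\prod_l(1-\ve_l)\ge3^{-K}/2$,
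\[
\E[\Delta\av f_k;\cB^c]=p_*\av{\cA f}_k+O\big(N^{-1/2}\av{\nabla_0f}_k\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{norm}, Lemma \ref{gauss} and \eqref{BE} apply to the normalized weight vectors with $\beta=2N^{-1/2}$. In particular, $\E\sigma_l^A$ and $\E\sigma_l^B$ are $O(N^{-1/2})$. Flipping $x_{lj}$ can change $(\sigma_l^A,\sigma_l^B)$ only if $|a_l\cdot x_l|\le2L$ or $|b_l\cdot x_l|\le2L$, which has probability $O(N^{-1/2})$. Hence, for all signs $\alpha,\alpha',\alpha''$,
\begin{equation}\label{three}
\P(\sigma_l^A=\alpha,\ \sigma_l^B=\alpha',\ x_{lj}=\alpha'')=\tfrac18\big(1+\alpha\alpha'(1-2\ve_l)\big)+O(N^{-1/2}).
\end{equation}
Let $s^A=\prod_{l\ne k}\sigma_l^A$ and $s^B=\prod_{l\ne k}\sigma_l^B$. They are independent of $x_k$, and
\[
\P(s^A=\alpha,\ s^B=\alpha')=\tfrac14\big(1+\alpha\alpha'(1-2\bar\ve_k)\big)+O(N^{-1/2}).
\]

In mutual learning, unit $k$ makes a joint move exactly when $s^A=s^B=1$ and $\sigma_k^A=\sigma_k^B$. Only $A$ updates it exactly when $(s^A,s^B)=(1,-1)$ and $\sigma_k^A\ne\sigma_k^B$, and symmetrically for $B$. In each case $\zeta$ is a function of $(\sigma_k^A,\sigma_k^B)$. So for every coordinate $j$, each transition in $\cA$ has probability $p_k/2+O(N^{-1/2})$. Each transition in $\cR$ has probability
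\[
\big(\ve_k/2+O(N^{-1/2})\big)\big(\bar\ve_k/2+O(N^{-1/2})\big)=q_k/2+O(N^{-1/2}\varpi),
\]
because $\ve_k+\bar\ve_k\le C\sqrt D$. Together with \eqref{pq}, this proves (i) and the bound on $\P(\cB)$.

Next, unit $k$ makes a joint move and $\cB$ fails exactly when $s^A=1$ and $\sigma^A_l=\sigma^B_l$ for all $l$. By \eqref{three}, each direction then has probability $p_*/2+O(N^{-1/2})$. This gives the rest of (ii).

In one-sided learning, a joint move means $s^A=1$ and $\sigma_k^A=\sigma_k^B$. If $\sigma_k^A\ne\sigma_k^B$, then only $A$ moves when $s^A=1$, and only $B$ moves when $s^A=-1$. Thus (i) again follows from \eqref{three}.
\end{proof}

We shall twice use a standard drift bound of the type studied by Hajek \cite{Ha}.

\begin{lemma}\label{barrier}
Let $X^1,\dots,X^r$ be adapted processes, $\varsigma$ a stopping time, $\lambda,B>0$ and $u<v$. Let $\varrho$ be the first time at which some $X^i$ exceeds $v$. Suppose that
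\[
\E\big[e^{\lambda X^i_{t+1}}\mid\mathcal F_t\big]\le e^{\lambda X_t^i}+Be^{\lambda u}\qquad\text{on }\{t<\varrho\wedge\varsigma\}.
\]
Then $\P(\varrho\le t\wedge\varsigma,\ \max_iX_0^i\le u)\le r(1+Bt)e^{-\lambda(v-u)}$.
\end{lemma}

\begin{proof}
Stop $\sum_ie^{\lambda X^i}$ at $t\wedge\varrho\wedge\varsigma$ and apply Markov's inequality.
\end{proof}

From now on, $\varsigma$ is the first time at which the state is not regular.

\begin{lemma}\label{regular}
Fix $\eta$. For both dynamics, if $\delta$ is small enough in terms of $\eta$, then
\[
\P(\varsigma\le t)\le C(1+t)e^{-cN},\qquad t\ge0,
\]
with constants depending only on $K$ and $\eta$.
\end{lemma}

\begin{proof}
For $1\le m\le2L$, let $\phi_m(i)=\cos(m\pi(i+\ell)/(2\ell))$. These are the non-constant eigenfunctions of the reflected walk on $\I$. Since $\phi_m(\pm(L+1))=\phi_m(\pm L)$, we have
\begin{equation}\label{eig}
\phi_m(\Pi(i\pm1))=\gamma_m\phi_m(i)\pm c_m(i),\qquad \gamma_m=\cos\frac{m\pi}{2\ell},\qquad |c_m(i)|\le\frac{2m}L .
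\end{equation}
Also $|\gamma_m|\le\gamma:=\gamma_1\le1-c/L^2$, and $c_1\le0$ on $\I$. Take $m_0$ large and $\eta'$ small, depending only on $\eta$. We monitor the quantities
\begin{equation}\label{list}
|\av{\phi_m(a)}_k|,\quad|\av{\phi_m(b)}_k|\quad(m\le m_0\wedge2L),\qquad
\max\{-\av{\phi_1(a)\phi_1(b)}_k,0\}.
\end{equation}

\emph{Step 1: if all of these are at most $3\eta'$, the state is regular.}
Consider the empirical law of the coordinates of $a_k/\ell$ and the uniform law on $\I/\ell$. Their $L^1$-Wasserstein distance is the $L^1$ distance between their distribution functions. By Cauchy--Schwarz and Parseval's identity, its square is at most
\[
C\sum_{m=1}^{2L}m^{-2}\av{\phi_m(a)}_k^2\le C(\eta'^2+1/m_0)\le\eta^2 .
\]
The same holds for $b_k$. This is the second condition for regularity.

For $i\ne0$, the ratio of $-\phi_1(i)=\sin(\pi i/(2\ell))$ to $i/\ell$ lies in $[1,\pi/2]$. Thus any nonzero $w\in\I^N$ makes an angle of at most $\arcsin\frac{\pi-2}{\pi+2}<\frac\pi{12}$ with the vector $-\phi_1(w)$. By \eqref{norm}, the angle between $\phi_1(a_k)$ and $\phi_1(b_k)$ has cosine at least $-12\eta'$. The triangle inequality for angles gives $\theta_k\le2\pi/3$ when $\eta'$ is small.

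\emph{Step 2: drift.}
Let $X$ be one of the quantities \eqref{list}, in a regular state. If no vector on which $X$ depends is updated, then $X^+=X$. Otherwise \eqref{eig} gives
\[
X^+\le\gamma X+\xi .
\]
Here $\xi$ is the maximum of at most three terms $|N^{-1}\sum_jx_{kj}v_j|$, one for each type of move. The coefficients satisfy $|v_j|\le4m_0/L$ and are determined by the current state. For the last quantity in \eqref{list}, we have dropped the term $\av{c_1(a)c_1(b)}_k\ge0$ produced by a joint move.

Take $\lambda=c'N$ with $c'$ small in terms of $m_0$ and $\eta'$. By Hoeffding's lemma,
\[
\E e^{\lambda\xi}\le6\exp\big(8m_0^2\lambda^2/(NL^2)\big)\le6e^{\lambda(1-\gamma)\eta'/2}.
\]
If $X\ge\eta'$, then Lemma \ref{step}(i) yields
\[
\E e^{\lambda\Delta X}\le\tfrac{19}{20}+6e^{-\lambda(1-\gamma)\eta'/2}\le1,
\]
because $\lambda(1-\gamma)\ge cc'\delta^{-2}$ is large. If $X\le\eta'$, then $\E e^{\lambda X^+}\le6e^{2\lambda\eta'}$.

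By Hoeffding's inequality, all initial values are at most $2\eta'$ except with probability $Ce^{-cN}$. Lemma \ref{barrier}, with $u=2\eta'$ and $v=3\eta'$, completes the proof.
\end{proof}

\section{Contraction of a weighted distance and proof of Theorem \ref{fast}}\label{s3}

This section concerns mutual learning. Its main result is the following bound, which is proved after four lemmas.

\begin{theorem}\label{upper}
For every $K\ge2$ there is a constant $C$ such that
\[
\P(T>t_*)\le CL^2(\log N)/N\qquad\text{with } t_*=e^{CL^2}\log N .
\]
If $K\le3$ and $L\ge50$, the same holds with $t_*=CL^2\log N$.
\end{theorem}

For integers $d$, put
\[
g(d)=d^2+\frac{|d|^3-|d|}{4\ell},\qquad
g_2(d):=g(d+1)-2g(d)+g(d-1)=2+\frac{3|d|}{2\ell}.
\]
For $a\ge b$ in $\I$, write $d=a-b$, $I=L+1-a$ and $J=L+1+b$, and define
\[
F(a,b)=g(d)IJ+H(d),\qquad H(d)=\sum_{r=1}^dg(r-1)(2L+2-r),\qquad G(a,b)=IJ-\frac{I+J}2 .
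\]
Extend $F$, $G$ and $d$ symmetrically to $\I^2$. The weight $IJ$ is the mean number of joint moves until one of the two walks is first blocked by the boundary. The cubic term in $g$ is needed only to handle large angles.

\begin{lemma}\label{exact}
On $\I^2$ we have
\[
\cA F=-g(d),\qquad \cR F=-g(d)+g_2(d)G,
\]
and
\begin{equation}\label{G}
2G=6Q-a^2-b^2-2\ell d+d^2,\qquad G\le(\ell-d/2)^2 .
\end{equation}
Moreover,
\[
d^2\le F\le CL^2d^2,\qquad \nabla_0F\le CLd^2,\qquad \nabla_1F\le CL^2(d+1).
\]
\end{lemma}

\begin{proof}
The formula for $F$ also makes sense when $a=L+1$ or $b=-L-1$. By the choice of $H$, it gives $F(L+1,b)=F(L,b)$ and $F(a,-L-1)=F(a,-L)$. Also $F$ vanishes on the diagonal. We may therefore ignore $\Pi$.

A joint move preserves $d$ and sends $(I,J)$ to $(I\mp1,J\pm1)$. This gives $\cA F=-g(d)$ and the bound on $\nabla_0F$.

For $d\ge1$, put $\Sigma=I+J=2L+2-d$. The four single moves give
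\[
\cR F=g(d)(\Sigma-1)-g(d-1)\Sigma+g_2(d)IJ-\frac\Sigma2\big(g(d+1)-g(d-1)\big)=-g(d)+g_2(d)G .
\]
For $d=0$ they give $\cR F=(I-1)J+I(J-1)=2G$, which is the same formula.

For $a\ge b$ we have $G=(\ell-a)(\ell+b)-\frac14$, which yields \eqref{G}. The remaining bounds follow from $1\le IJ\le CL^2$, $d^2\le g(d)\le\frac32d^2$ and $|g(d\pm1)-g(d)|\le C(d+1)$.
\end{proof}

Define the concave nondecreasing function
\[
\omega(\kappa)=\min\Big\{2\kappa,\ \frac14+\frac\kappa2,\ \frac12\Big\},\qquad0\le\kappa\le1 .
\]

\begin{lemma}\label{pointwise}
For $\kappa\in[0,1]$, on $\I^2$,
\[
g(d)-\kappa g_2(d)G\ge\Big(1+\omega(\kappa)-\frac1{4\ell}\Big)d^2-\kappa(6Q-a^2-b^2).
\]
\end{lemma}

\begin{proof}
Write $g_2G=2G+\frac{3d}{2\ell}G$. Use the identity in \eqref{G} for the first term and the inequality for the second. With $r=d/\ell\in[0,2]$, we obtain
\[
g-\kappa g_2G\ge d^2-\frac d{4\ell}-\kappa(6Q-a^2-b^2)+\ell^2\Xi,\qquad
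\Xi=\frac\kappa2(r+r^2)+\Big(\frac14-\frac{3\kappa}8\Big)r^3 .
\]
Since $d\le d^2$, it remains to show $\Xi\ge\omega(\kappa)r^2$. The difference is affine in $\kappa$ between consecutive points of $0,\frac16,\frac12,1$. At these points it equals, respectively,
\[
\frac{r^3}4,\qquad\frac{r(3r-2)^2}{48},\qquad\frac{r(r-2)^2}{16},\qquad\frac{r(4-r^2)}8,
\]
and all four are nonnegative.
\end{proof}

The restriction $K\le3$ enters only through the next inequality.

\begin{lemma}\label{K3}
Let $K\in\{2,3\}$ and $\ve_k\in[0,2/3]$ for all $k$. Put $\kappa_k=q_k/(p_k+q_k)$ and $y_k=1-\cos(\pi\ve_k)$. Then
\[
2\sum_k\kappa_k\le\frac{80}{81}\sum_ky_k\big(1+\omega(\kappa_k)\big).
\]
\end{lemma}

\begin{proof}
The case $K=2$ is the case $K=3$ with $\ve_3=0$. Put $o_k=\ve_k/(1-\ve_k)\in[0,2]$ and
\[
u=o_1+o_2+o_3,\qquad v=o_1o_2+o_1o_3+o_2o_3,\qquad s=\frac v{1+v}.
\]
We may assume $v>0$. Then $\sqrt{3v}\le u\le6$ and $\kappa_k=o_k(u-o_k)/(1+v)$.

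It follows that $\kappa_k\le s$ and $\sum\kappa_k=2s$, and that the $\kappa_k$ are ordered in the same way as the $o_k$. Concavity gives $\sum\omega(\kappa_k)\ge2\omega(s)$. By Chebyshev's sum inequality,
\[
\sum_ky_k\big(1+\omega(\kappa_k)\big)\ge\Big(1+\frac23\omega(s)\Big)\sum_ky_k .
\]

Let $z=\ve_k^2\le4/9$. The Taylor bound of degree eight for the cosine gives
\[
y_k\ge z\,(4.93-4.06z+1.33z^2-0.24z^3)\ge z\,(4.93-4.06z+1.22z^2).
\]
The last bracket times $1+z$ is $4.93+0.87z-2.84z^2+1.22z^3$. This is concave on $[0,4/9]$ and exceeds $4.86$ at both endpoints. Hence
\[
y_k\ge\frac{4.86\,\ve_k^2}{1+\ve_k^2}=\frac{4.86\,o_k^2}{1+2o_k+2o_k^2},
\]
and Cauchy--Schwarz gives
\[
\sum_ky_k\ge4.86\,Z,\qquad Z=\frac{u^2}{3+2u+2u^2-4v}.
\]
Since $\frac{80}{81}\cdot4.86=4.8$, it suffices to prove
\begin{equation}\label{goal}
\Big(1+\frac23\omega(s)\Big)Z\ge\frac56s .
\end{equation}

\emph{Case $v\le1$.} Write $v=3t^2$ with $t>0$. For fixed $v$, the quantity $Z$ is nondecreasing in $u$ where $u\ge4v-3$, and this includes the range $u\ge3t$. Thus $Z\ge3t^2/(1+2t+2t^2)$. As $s\le1/2$, inequality \eqref{goal} follows from
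\[
\min\{6+42t^2,\ 7+27t^2\}\ge5+10t+10t^2 .
\]
This holds because $1-10t+32t^2$ and $2-10t+17t^2$ have negative discriminants.

\emph{Case $v\ge1$.} Now $\omega(s)=1/2$, and \eqref{goal} is equivalent to
\[
\tfrac85u^2+4v^2\ge v\big(3+2u+\tfrac25u^2\big).
\]
The left side is at least $5uv$, and $3+2u+\frac25u^2\le5u$ on $[\sqrt3,6]$.
\end{proof}

Our weighted distance is
\begin{equation}\label{Phi}
\Phi=\ell^{-2}\sum_k\av F_k,\qquad\text{so that}\qquad D\le\Phi\le CL^2D\le CL^2 .
\end{equation}

\begin{lemma}\label{drift}
There are constants $\eta\in(0,1/100]$ and $M\ge1$ such that the following hold in every regular state.
\begin{enumerate}
\item[(i)] For every $K\ge2$ and $L\ge1$, we have $\E[\Delta\Phi;\cB^c]\le-cD$.
\item[(ii)] If $K\le3$, $L\ge50$ and $D\ge M/N$, then $\E\Delta\Phi\le-cD$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemmas \ref{step}(ii) and \ref{exact} give $\E[\Delta\Phi;\cB^c]\le-p_*D+C\delta D$. This proves (i).

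For (ii), Lemma \ref{exact} gives
\[
p_k\cA F+q_k\cR F=-(p_k+q_k)(g-\kappa_kg_2G).
\]
By \eqref{norm} and \eqref{cos},
\[
\av{6Q-a^2-b^2}_k\le4Q(1+C\eta),\qquad 2Qy_k\le(1+C\eta)\ell^2D_k .
\]
Lemmas \ref{pointwise} and \ref{K3} therefore yield
\[
\ell^{-2}\sum_k\av{g-\kappa_kg_2G}_k\ge\sum_kD_k\Big[\big(1+\omega(\kappa_k)\big)\Big(\frac1{81}-C\eta\Big)-\frac1{200}\Big]\ge\frac D{200}
\]
for small $\eta$. By \eqref{pq}, the main terms in Lemma \ref{step}(i) contribute at most $-D/1200$ to $\E\Delta\Phi$. When $D\ge M/N$, the error terms contribute at most
\[
C\delta D+CN^{-1/2}\big(\sqrt D+N^{-1/2}\big)\big(L\sqrt D+1\big)\le C\big(\delta+M^{-1/2}\big)D .
\]
Take $M$ large and $\delta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix $\eta$ and $M$ as in Lemma \ref{drift}. Let $S$ be the first time at which $D\le M/N$.

\emph{Step 1: reaching $S$.}
Suppose first that $K\le3$ and $L\ge50$. Before $S\wedge\varsigma$ we have $\Phi\ge1/N$, and Lemma \ref{drift}(ii) with \eqref{Phi} gives $\E\Phi^+\le(1-c/L^2)\Phi$. Thus
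\[
\P(S\wedge\varsigma>t)\le CL^2Ne^{-ct/L^2}.
\]

For general $K$ and $L$, note that $\P(\cB)\le CD$ before $S\wedge\varsigma$. For a large constant $\Lambda$, Lemma \ref{drift}(i) then gives
\[
\E e^{-\Lambda\Delta\Phi}\ge\E[1-\Lambda\Delta\Phi;\cB^c]\ge1-CD+c\Lambda D\ge1+D .
\]
Put $U=1-e^{-\Lambda\Phi}$. Before $S\wedge\varsigma$ we have $c/N\le U\le CL^2D$, and so
\[
\E U^+\le U-e^{-\Lambda\Phi}D\le(1-e^{-CL^2})U .
\]
Hence $\P(S\wedge\varsigma>t)\le CN\exp(-te^{-CL^2})$.

We conclude that $\P(S\wedge\varsigma>t_1)\le1/N$, where $t_1=\lceil CL^2\log N\rceil$ in the first case and $t_1=\lceil e^{CL^2}\log N\rceil$ in general.

\emph{Step 2: from $S$ to $T$.}
Condition on the history up to time $S$, on the event $S<\varsigma$. Then $\Phi_S\le CL^2/N$. Let $E_t$ be the event that, from time $S$ to time $S+t$, all states are regular and no single move occurs. By Lemma \ref{drift}(i),
\[
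\E[\Phi_{S+t+1};E_{t+1}]\le\E[\Phi_{S+t}-cD_{S+t};E_t].
\]
Consequently,
\[
\sum_{t\ge0}\E[D_{S+t};E_t]\le CL^2/N,\qquad \E[\Phi_{S+t};E_t]\le Ce^{-ct/L^2}.
\]
By the first bound and Lemma \ref{step}(ii), the probability of a single move from a regular state ending $E_t$ within $t$ steps is at most $C(L^2+t)/N$. An unsynchronized state has $\Phi\ge1/(N\ell^2)$, so the second bound controls the remaining case. Altogether,
\[
\P(T\wedge\varsigma>S+t\mid\mathcal F_S)\le C(L^2+t)/N+CNL^2e^{-ct/L^2}.
\]
For $t=t_2=\lceil CL^2\log N\rceil$, this is at most $CL^2(\log N)/N$.

Finally, Lemma \ref{regular} gives $\P(\varsigma\le t_1+t_2)\le C/N$ when $\delta$ is small. Adding the three probabilities bounds $\P(T>t_1+t_2)$ as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fast}]
The upper bound is Theorem \ref{upper}. For $L<50$, the factor $e^{CL^2}$ there is bounded by a constant.

For the lower bound we follow the slowest eigenfunction, as in Wilson's method \cite{Wi}. Put $w_j=\phi_1(a_{1j}(0))$ and
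\[
X_t^A=\frac1N\sum_jw_j\phi_1(a_{1j}(t)),\qquad X_t^B=\frac1N\sum_jw_j\phi_1(b_{1j}(t)).
\]
Then $\E X_0^A=1/2$, $\P(X_0^A<1/4)\le e^{-cN}$ and $\E|X_0^B|\le N^{-1/2}$.

By \eqref{eig}, each step either leaves $X^A$ unchanged, or multiplies it by $\gamma\ge e^{-C/L^2}$ and adds an error. The error is bounded in absolute value by a variable with mean at most $C/(L\sqrt N)$. The same is true of $X^B$. Hence
\[
X_t^A-X_t^B\ge\gamma^tX_0^A-|X_0^B|-\mathcal E_t,\qquad \mathcal E_t\ge0,\qquad\E\mathcal E_t\le C\delta t/L^2 .
\]
On $\{T\le t\}$ the left side vanishes. Markov's inequality gives $\P(T\le t)\le C\delta e^{Ct/L^2}$. It remains to take $t=\lfloor cL^2\log(N/L^2)\rfloor$ with $c$ small.
\end{proof}

\section{A criterion for slow synchronization and proofs of Theorems \ref{slow} and \ref{onesided}}\label{s4}

Both lower bounds follow from one condition on the rate of single moves.

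\begin{theorem}\label{crit}
Consider either dynamics. Suppose that, in every regular state and for every $\ve_*\in(0,1/3]$,
\begin{equation}\label{cond}
\min_l\ve_l\ge\ve_*\quad\Longrightarrow\quad q_k\ge\tfrac32(1-2\ve_*)\,\ve_*\ve_k\quad\text{for all }k .
\end{equation}
Then there are $c,C>0$ such that \eqref{apart} holds for all $L\ge1$ and $N\ge CL^2$.
\end{theorem}

The proof uses a different weight, chosen so that the units can be treated one at a time.

\begin{lemma}\label{V}
There is a smooth function $V:\R\to[0,1]$, with compact support in $(-1,1)$, such that
\[
-\tfrac12V''\le1.15\sqrt V,\qquad\tfrac12\int V\ge0.64 .
\]
\end{lemma}

\begin{proof}
For $|y|\le1$ and $z=y^2$, let
\[
V_0(y)=(1-z)\big(1-\tfrac17z-\tfrac2{63}z^2\big),
\]
and put $V_0=0$ elsewhere. On $(-1,1)$ we have $-\frac12V_0''=\frac87(1-z)(1+\frac5{12}z)$. Also
\[
(1-z)\big(1+\tfrac5{12}z\big)^2=1-\tfrac16z-\tfrac{95}{144}z^2-\tfrac{25}{144}z^3\le1-\tfrac17z-\tfrac2{63}z^2 .
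\]
The corners of $V_0$ at $\pm1$ are convex. Hence $-\frac12V_0''\le\frac87\sqrt{V_0}$ on $\R$ in the sense of distributions. Furthermore,
\[
\tfrac12\int V_0=1-\tfrac8{21}+\tfrac1{45}+\tfrac2{441}>0.645 .
\]
Replace $V_0(y)$ by $V_0(y/r)$ with $r<1$ close to $1$, and convolve with a narrow smooth probability density. Since $8/7<1.15$, Jensen's inequality shows that the result has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
We may assume that $L$ is large. Choose $\beta>0$ such that $V$ vanishes outside $[-1+3\beta,1-3\beta]$. Let $h$ be smooth and even, equal to $r^2$ near $0$, constant for $|r|\ge\beta$, and such that $0<h(r)\le r^2$ for $r\ne0$. Put
\[
f(a,b)=h\Big(\frac{a-b}\ell\Big)V\Big(\frac a\ell\Big),\qquad Y_k=\av f_k\le D_k .
\]

\emph{Step 1: the drift of $Y_k$.}
The function $f$ vanishes for $|a|\ge(1-3\beta)\ell$, and it does not depend on $b$ for $|b|\ge(1-2\beta)\ell$. Hence $f(\Pi a,\Pi b)=f(a,b)$ on $\mathbb Z^2$. By Taylor's formula,
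\[
\ell^2\cA f=\tfrac12hV''+O(1/L),\qquad\ell^2\cR f=h''V+h'V'+\tfrac12hV''+O(1/L),
\]
and $\nabla_0f+\nabla_1f\le C/L$.

We have $|h''-2|\le Ch$ and $|h'|\le C\sqrt h$. Also $|V'|\le C\sqrt V$, since $V\ge0$ and $V''$ is bounded. In a regular state, Lemma \ref{V} and Cauchy--Schwarz therefore give
\[
-\tfrac12\av{hV''}_k\le1.15\sqrt{D_kY_k},\qquad
\av{h''V+h'V'}_k\ge1.28-C\big(\eta+1/L+\sqrt{Y_k}\big).
\]
By Lemma \ref{step}(i) and \eqref{pq},
\begin{equation}\label{dY}
\ell^2\E\Delta Y_k\ge-\frac{1.15}2\sqrt{D_kY_k}+q_k\Big(1.28-C\big(\eta+1/L+\sqrt{Y_k}\big)\Big)-C(\delta+1/L).
\end{equation}
Here $C$ does not depend on $\eta$.

\emph{Step 2: the drift is positive near a small level.}
Let $y>0$ be small and take $\eta=y$. Consider a regular state with $Y_l\ge y$ for all $l$, so that $D_l\ge y$. From \eqref{norm} and \eqref{cos},
\[
D_l\le Cy^2+(1/3+2y)\theta_l^2 .
\]
It follows that
\begin{equation}\label{elow}
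\ve_l\ge(1-Cy)\sqrt{3D_l}/\pi\ge\ve_*:=(1-Cy)\sqrt{3y}/\pi .
\end{equation}
Condition \eqref{cond} then gives $q_k\ge(1-C\sqrt y)\frac9{2\pi^2}\sqrt{yD_k}$. If in addition $Y_k\le1.02y$, then \eqref{dY} yields
\[
\ell^2\E\Delta Y_k\ge\frac12\sqrt{yD_k}\Big(\frac{9\cdot1.28}{\pi^2}-1.15\sqrt{1.02}-C\sqrt y-\frac CL\Big)-C\Big(\delta+\frac1L\Big).
\]
We have $9\cdot1.28/\pi^2>1.167$ and $1.15\sqrt{1.02}<1.162$. Fix $y$ small, and then take $\delta$ and $1/L$ small. We obtain
\[
\ell^2\E\Delta Y_k\ge y/1000 .
\]

\emph{Step 3: fluctuations.}
By Taylor's formula, $|\Delta Y_k|\le\xi+C/L^2$. Here $\xi$ is the maximum of three terms $|N^{-1}\sum_jx_{kj}v_j|$, with $|v_j|\le C/L$ determined by the current state. Since $N\ge L^2$, Hoeffding's lemma gives $\E e^{L^2|\Delta Y_k|}\le C$.

Let $\lambda=\mu L^2$, with $\mu>0$ small in terms of $y$. In a regular state with $\min_lY_l\ge y$ and $Y_k\le1.02y$, Step 2 gives
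\[
\E e^{-\lambda\Delta Y_k}\le1-c\mu y+C\mu^2\le1 .
\]
If instead $Y_k>1.02y$, then $\E e^{-\lambda Y_k^+}\le Ce^{-1.02\lambda y}$.

Initially, $Y_k$ is an average of $N$ independent bounded variables whose mean is bounded below by a positive constant. If $y$ was chosen small enough, then $Y_k(0)\ge1.02y$ except with probability $e^{-cN}$.

Apply Lemma \ref{barrier} to $X^k=-Y_k$, with $u=-1.02y$ and $v=-y$, and combine it with Lemma \ref{regular}. With probability at least $1-C(1+t)e^{-cL^2}$, all states up to time $t$ are regular and satisfy $\min_kY_k\ge y$. By \eqref{elow}, all angles are then at least $\pi\ve_*$. Taking $t=e^{cL^2/2}$ and renaming the constants proves \eqref{apart}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}]
If $\ve_*\le\ve_l\le2/3$ and $\ve_*\le1/3$, then $|1-2\ve_l|\le1-2\ve_*$. Since $K-1\ge3$,
\[
\bar\ve_k\ge\tfrac12\big(1-(1-2\ve_*)^3\big)\ge3\ve_*(1-2\ve_*).
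\]
Thus \eqref{cond} holds, and Theorem \ref{crit} gives \eqref{apart}. The upper bound is contained in Theorem \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{onesided}]
Here $q_k=\ve_k/2$, which implies \eqref{cond} because $3\ve_*\le1$. Theorem \ref{crit} applies.
\end{proof}

\end{document}
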